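\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\im}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ad}{ad}

\title{On Schr\"odinger equations with increasing spectral gaps:\\ the optimal growth of Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
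\maketitle

\begin{abstract}
We study $\im\partial_t\psi=(H+V(t))\psi$, where the spectrum of $H$ near the energy $E$ consists of clusters separated by gaps of size $E^\alpha$, and $V(t)$ is $H^\nu$-bounded. We determine, up to a multiplicative constant, the largest possible growth of the Sobolev norms for every such $H$, every $0\le\nu<1$, and a scale of regularity classes in time going from $C^2$ to analytic. For analytic $V$ and $\nu<\alpha$ the $\cH^k$-norm grows at most like $(\log t)^{k/2\alpha}$. This rate is attained, and it removes the dependence on $\nu$ from the bound of Maspero and Robert. For $\nu\ge\alpha$ the optimal rate is $t^{k/2(1-\nu)}$. If the gaps of $H+V(t)$ remain open, logarithmic bounds persist exactly up to $\nu=2\alpha$, and we again find the optimal exponent. Applications include the circle, Zoll manifolds and anharmonic oscillators.
\end{abstract}

\section{Introduction and statement of the main results}

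\subsection{Introduction}

Let $H\ge1$ be a self-adjoint operator in a Hilbert space $\cH^0$. Put $\cH^k=D(H^{k/2})$ and $\|\psi\|_k=\|H^{k/2}\psi\|_0$. We are interested in the size in $\cL(\cH^k)$ of the propagator $\cU(t,s)$ of
\begin{equation}\label{eq}
\im\partial_t\psi=L(t)\psi,\qquad L(t)=H+V(t),
\end{equation}
when the spectrum of $H$ has gaps of size $E^\alpha$ at the energy $E$ and $V(t)$ is $H^\nu$-bounded.

Adiabatic methods were brought to this setting by Howland \cite{Ho} and Joye \cite{Jo}. For bounded perturbations of class $C^r$ in time, Nenciu \cite{Ne2} bounded the energy by a power $t^{a/r}$. Maspero and Robert \cite{MR} treated all the norms $\cH^k$ and all orders $\nu<\alpha$. They obtained the bound $\la t-s\ra^\varepsilon$ for smooth $V$, and for analytic $V$ they proved \cite[Theorem 1.9]{MR}
\begin{equation}\label{old}
\|\cU(t,s)\|_{\cL(\cH^k)}\le C\big(\log(2+|t-s|)\big)^{\frac{k}{2(\alpha-\nu)}} .
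\end{equation}
They also observed that an example of Bourgain \cite{Bo1} makes \eqref{old} sharp for $\nu=0$, $\alpha=1/2$.

The bound $\la t\ra^\varepsilon$ was later extended to pseudodifferential perturbations of higher order \cite{BGMR,BL}. Those papers do not give logarithmic bounds. For bounded potentials on tori there are subpolynomial and logarithmic bounds by Bourgain \cite{Bo1,Bo2}, Wang \cite{Wa}, Delort \cite{De}, Fang and Zhang \cite{FZ}, and recently by Wu and Xue \cite{WX} in a Denjoy--Carleman class. To our knowledge, \eqref{old} has remained the best bound for unbounded analytic perturbations.

In this paper we find the exact rates. They are the following.
\[
\begin{array}{l|c|c}
\text{regularity of $V$ in time}&0\le\nu<\alpha&\alpha\le\nu<1\\ \hline
\text{analytic}&(\log t)^{k/(2\alpha)}&t^{k/(2(1-\nu))}\\
\text{Gevrey of index }\gamma&(\log t)^{\gamma k/(2\alpha)}&t^{k/(2(1-\nu))}\\
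C^r,\ r\ge2&t^{k/(2(1+(r-1)\alpha-\nu))}&t^{k/(2(1-\nu))}
\end{array}
\]
Each entry is an upper bound for all $V$ in the class. For each $H$ it is also attained, at all large times, by one solution of one equation. In particular \eqref{old} is not sharp for any $\nu>0$. The jump at $\nu=\alpha$ occurs because the perturbation can then close the gaps. Our last theorem describes what happens when it does not close them.

\subsection{Main results}

We write $a\asymp b$ if $a/b$ lies between two positive constants, and we fix an integer $n\ge1$. The spectral assumption is that of \cite{MR}.
\begin{itemize}
\item[(Hgap)] There are $\mu>0$ and compact intervals $\sigma_1<\sigma_2<\cdots$ covering $\sigma(H)$, such that $\dist(\sigma_j,\sigma_{j+1})\asymp j^\mu$ and $|\sigma_j|\le Cj^\mu$.
\end{itemize}
We then set $\alpha=\mu/(\mu+1)$ and $e_j=j^{\mu+1}$. Thus $H\asymp e_j$ on the $j$-th cluster, and $j^\mu=e_j^\alpha$.

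Regularity in time is measured by a \emph{weight} $M=(M_\ell)_{\ell\ge0}$. By this we mean that $M_\ell=\ell!\,m_\ell$, where $m_\ell\in[1,\infty]$, $m_0=1$, $m_2<\infty$ and $m_am_b\le m_{a+b}$. The Gevrey class of index $\gamma\ge1$ is $M_\ell=\ell!^\gamma$, and $\gamma=1$ is the analytic class. The class $C^r$ is $M_\ell=\ell!$ for $\ell\le r$ and $M_\ell=\infty$ for $\ell>r$.
\begin{itemize}
\item[(V)$_{M,\nu}$] $V(t)$ is symmetric. For $0\le p\le n$ and every $\ell$ with $M_\ell<\infty$, the map $t\mapsto H^pV(t)H^{-p-\nu}$ is $C^\ell$ in norm, and
\[
\sup_{t\in\R}\|H^p\,\partial_t^\ell V(t)\,H^{-p-\nu}\|\le A_0A_1^\ell M_\ell .
\]
\end{itemize}
Here and below $\|\cdot\|$ is the norm of $\cL(\cH^0)$. Nothing is assumed about $[V,H]$, so hypothesis (H2) of \cite{MR} is not needed.

For $0\le\nu<\alpha$ define
\begin{equation}\label{rate}
\eta(x)=\inf_{\ell\ge2}M_\ell x^{-\ell},\qquad
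T(E)=\frac{E^{1-\alpha-\nu}}{\eta(E^\alpha)},\qquad
\cE(t)=\max\big(1,T^{-1}(|t|)\big).
\end{equation}
The function $\eta$ is positive and continuous, and
\begin{equation}\label{eta}
\eta(\lambda x)\le\lambda^{-2}\eta(x)\qquad(\lambda\ge1).
\end{equation}
Hence $T(\lambda E)\ge\lambda T(E)$ for $\lambda\ge1$, and $T$ is invertible. In the Gevrey class $\cE(t)\asymp(\log(2+|t|))^{\gamma/\alpha}$. In the class $C^r$ one has $\cE(t)\asymp\la t\ra^{1/(1+(r-1)\alpha-\nu)}$.

\begin{theorem}\label{T1}
Assume {\rm(Hgap)} and {\rm(V)}$_{M,\nu}$ with $0\le\nu<\alpha$. Then, for $0\le k\le2n$ and all $t,s\in\R$,
\[
\|\cU(t,s)\psi\|_k\le C\big(\|\psi\|_k+\cE(t-s)^{k/2}\|\psi\|_0\big).
\]
\end{theorem}

For the lower bounds we must exclude empty clusters. All our examples satisfy (V)$_{M,\nu}$ for every $n$, and their initial data belong to every $\cH^k$.

\begin{theorem}\label{T2}
Let $M$ be any weight.

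(i) Assume {\rm(Hgap)}, that every $\sigma_j$ meets $\sigma(H)$, and that $0\le\nu<\alpha$. There are $V$ satisfying {\rm(V)}$_{M,\nu}$ and a solution of \eqref{eq} such that
\[
\|\psi(t)\|_k\ge c_k\,\cE(t)^{k/2}\qquad\forall\,t\ge0,\ k\ge0 .
\]

(ii) If $H=1-\partial_x^2$ on $\T$ and $\nu=0$, one can take for $V$ a real potential $\operatorname{Re}(b(t)e^{\im x})$ with $|b^{(\ell)}|\le A_0A_1^\ell M_\ell$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\nu<1$ and assume {\rm(V)}$_{M,\nu}$. Then
\begin{equation}\label{poly}
\|\cU(t,s)\|_{\cL(\cH^k)}\le C\la t-s\ra^{\frac{k}{2(1-\nu)}},\qquad0\le k\le2n .
\end{equation}
If {\rm(Hgap)} holds, every $\sigma_j$ meets $\sigma(H)$, and $\alpha\le\nu<1$, then there are an analytic $V$ of order $\nu$ and a solution with $\|\psi(t)\|_k\asymp\la t\ra^{k/(2(1-\nu))}$ for every $k\ge0$.
\end{theorem}

The bound \eqref{poly} is an elementary energy estimate. The content of Theorem \ref{T3} is that, from $\nu=\alpha$ on, neither the gaps of $H$ nor analyticity improve on it. Examples saturating polynomial bounds for other operators $H$ are given in \cite{Ma,Th}.

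To go further we drop (Hgap), fix $0<\alpha<1$, and ask for one gap of $L(t)$ at each dyadic scale. This gap may move with time.
\begin{itemize}
\item[(Lgap)] For all large $j$ there are continuous functions $\lambda_j(t)\asymp2^j$ with $\dist(\lambda_j(t),\sigma(L(t)))\ge c\,2^{j\alpha}$, uniformly in $j$ and $t$.
\end{itemize}
By a Neumann series, (Hgap) implies (Lgap) if $\nu<\alpha$, and also if $\nu=\alpha$ and $A_0$ is small.

\begin{theorem}\label{T4}
Let $M_\ell=\ell!^\gamma$ with $\gamma\ge1$, let $0\le\nu<\min(1,2\alpha)$, and put
\[
\beta=\min(\alpha/\gamma,\ 2\alpha-\nu).
\]

(i) If {\rm(V)}$_{M,\nu}$ and {\rm(Lgap)} hold, then
\[
\|\cU(t,s)\|_{\cL(\cH^k)}\le C\big(\log(2+|t-s|)\big)^{\frac{k}{2\beta}},\qquad0\le k\le2n .
\]

(ii) For all such $\alpha,\gamma,\nu$ there are $H$ and $V$ as in (i) and a solution with $\|\psi(t)\|_k\ge c_k(\log(2+t))^{k/(2\beta)}$ for all $t,k\ge0$.

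(iii) If instead $\nu=2\alpha<1$, there are $H$ and an analytic $V$ of order $\nu$ satisfying {\rm(Lgap)}, and a solution with $\|\psi(t)\|_k\ge c_k\la t\ra^{ck}$ for all $t,k\ge0$, where $c>0$.
\end{theorem}

\subsection{Scheme of the proof}

Below the energy $E$ there are about $E^{1-\alpha}$ gaps. A perturbation in our class has amplitude at most about $E^\nu\eta(E^\alpha)$ at the frequency needed to cross one of them. This explains the time $T(E)$ in \eqref{rate}.

The proof of \eqref{old} is an iteration in which each step gains a factor $E^{\nu-\alpha}$ and uses one time derivative. For Theorem \ref{T1} we instead solve a single fixed point problem, a time dependent version of Bloch's equation for the wave operator \cite{Bl}. We keep $\partial_t$ in the homological equation and truncate the time frequencies at the size of the gap, so no derivative is lost. A Whitney decomposition of the matrix of the perturbation then yields the factor $E^{1-\alpha}$.

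Theorem \ref{T4}(i) uses superadiabatic subspaces in the spirit of Nenciu \cite{Ne1} and Joye and Pfister \cite{JP}, with Cauchy estimates on shrinking discs as in Neishtadt's averaging theorem \cite{Nei}.

Most of the lower bounds come from successive resonant pulses. Resonant transfers were used on tori by Bourgain \cite{Bo1} and Chabert \cite{Ch}, and perturbations of the form $e^{-\im tH}Ae^{\im tH}$ by Maspero \cite{Ma}. The exponent $2\alpha-\nu$ comes from the Landau--Zener effect.

\medskip
\noindent\emph{Organization of the paper:} Section 2 constructs the propagator. Section 3 proves Theorem \ref{T1}, Section 4 proves Theorems \ref{T2} and \ref{T3}, and Section 5 proves Theorem \ref{T4}. Applications are in Section 6. Two lemmas on ordinary differential equations are placed in the appendices.

\section{Existence of the propagator}

\begin{lemma}\label{exist}
Assume {\rm(V)}$_{M,\nu}$ with $\nu<1$. For a suitable constant $c_*$, the operator $\hat L(t)=L(t)+c_*\ge1$ is self-adjoint on $\cH^2$, and $\|\hat L(t)^p\psi\|_0\asymp\|\psi\|_{2p}$ for $0\le p\le n+1$, uniformly in $t$. Equation \eqref{eq} has a unique unitary propagator. Data in $\cH^{2n+2}$ give solutions in $C(\R,\cH^{2n+2})\cap C^1(\R,\cH^{2n})$, and \eqref{poly} holds.
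\end{lemma}

\begin{proof}
For $c_*$ large, $V(t)(H+c_*)^{-1}$ has norm at most $1/2$ in $\cL(\cH^{2p})$ for $0\le p\le n$. The Kato--Rellich theorem gives self-adjointness and the lower bound. Moreover $\hat L(t):\cH^{2p+2}\to\cH^{2p}$ is an isomorphism, uniformly in $t$. This gives the equivalence of norms for integer $p$, and interpolation gives it for real $p$.

We use Kato's theorem \cite[Theorem 6.1]{Ka} in the following form. Let $\mathcal K$ be a Hilbert space densely embedded in $\cH^0$, and let $L\in C(\R,\cL(\mathcal K,\cH^0))$ be a self-adjoint family. Suppose there is a $C^1$ family of isomorphisms $\mathcal K\to\cH^0$ which are functions of $L(t)$. Then there is a unique unitary propagator. It is strongly continuous on $\mathcal K$, and it solves the equation for data in $\mathcal K$. We apply this to $\mathcal K=\cH^{2p}$ and $\hat L(t)^p$, for $p=1,\dots,n+1$.

Finally $\partial_t\hat L^n=\sum_{a=0}^{n-1}\hat L^a\dot V\hat L^{n-1-a}$. So, with $\theta=(1-\nu)/n$, a solution satisfies
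\[
\Big|\frac{d}{dt}\|\hat L^n\psi\|_0\Big|\le C\|\hat L^{n-1+\nu}\psi\|_0\le C\|\hat L^n\psi\|_0^{1-\theta}\|\psi\|_0^{\theta}.
\]
Integration gives \eqref{poly} for $k=2n$, and interpolation gives the other values.
\end{proof}

From now on upper bounds are proved for data in $\cH^{2n+2}$ and extended by density.

\section{Growth of norms below the threshold $\nu=\alpha$}

In this section we prove Theorem \ref{T1}. Let $J$ be a large integer and $E=e_J$. Constants do not depend on $J$.

\subsection{Cutoffs and blocks}

Fix a real Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. For $d>0$ put $S_df=d\chi(d\,\cdot)*f$. For functions with values in a Banach space, and for $q=1$ or $q=\infty$,
\begin{equation}\label{filter}
\|\partial_t^\ell S_df\|_{L^q}\le C(d/2)^\ell\|f\|_{L^q}\quad(\ell\ge0),\qquad
\|f-S_df\|_{L^q}\le(C/d)^\ell\|\partial_t^\ell f\|_{L^q}\quad(\ell\ge1),
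\end{equation}
with $C$ independent of $\ell$. The first bound is Bernstein's inequality. The second is the mean value theorem if $\ell=1$. The general case follows from $1-S_d=(1-S_{d/2})^{\ell-1}(1-S_d)$.

Let $P_J$ be the spectral projector of $H$ on $\sigma_1\cup\dots\cup\sigma_J$. For $i>J$ let $P_i$ be the one on $\sigma_i$. Put
\[
G=\sum_{i\ge J}e_iP_i,\qquad P_I=\sum_{i\in I}P_i .
\]
Then $G$ is a function of $H$, and $G\asymp H+E$. For an operator valued function $Y$ define
\[
|Y|_{p,p'}=\sum_{\ell:\,M_\ell<\infty}\frac{\sup_t\|G^p\,\partial_t^\ell Y(t)\,G^{-p'}\|}{(2A_1)^\ell M_\ell}.
\]
Since $m_am_b\le m_{a+b}$, Leibniz' formula gives $|YY'|_{p,p''}\le|Y|_{p,p'}|Y'|_{p',p''}$. Let $\cX$ and $\cY$ be the Banach spaces with norms
\[
\|X\|_\cX=\max_{p\in\{0,\nu,n,n+\nu\}}|X|_{p,p},\qquad
\|Y\|_\cY=\max_{p\in\{0,n\}}|Y|_{p,p+\nu}.
\]
Then $XY$ and $YX$ have $\cY$-norm at most $\|X\|_\cX\|Y\|_\cY$. The diagonal part $Y^{\rm d}=\sum_iP_iYP_i$ satisfies $\|Y^{\rm d}\|_\cY\le\|Y\|_\cY$. Since $G^n\asymp H^n+E^n$, our assumption gives $\|V\|_\cY\le A$ with $A$ independent of $J$.

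We now decompose the off-diagonal part. A dyadic interval of generation $q\ge0$ is a set of integers $J+[a2^q,(a+1)2^q)$ with label $a\ge0$. Let $\mathcal W_q$ be the set of pairs $w=(I,I')$ of such intervals with two properties:
\begin{itemize}
\item their parents are equal or adjacent;
\item their labels satisfy $|a-a'|\ge2$ if $q\ge1$, and $a\ne a'$ if $q=0$.
\end{itemize}
Every $(i,i')$ with $i\ne i'$ belongs to exactly one of the squares $I\times I'$. In $\mathcal W_q$ the difference $a-a'$ takes at most six values. So, for operators $B_w=P_IB_wP_{I'}$,
\begin{equation}\label{six}
\Big\|\sum_{w\in\mathcal W_q}B_w\Big\|\le6\sup_{w\in\mathcal W_q}\|B_w\| .
\end{equation}

For $w\in\mathcal W_q$ put $b=b(w)=\max(I\cup I')$, so that $b\ge J+2^q$. Between $I$ and $I'$ there are at least $2^{q-1}$ gaps whose index is at least $b/4$. Hence the spectra of $H$ on $\Ran P_I$ and on $\Ran P_{I'}$ lie on opposite sides of an interval of length
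\[
d_w=c_0\,2^q\,b^\mu .
\]
It follows that $\ad_H=[H,\cdot\,]$ is invertible on the operators $B=P_IBP_{I'}$, with $\|\ad_H^{-1}\|\le1/d_w$. Indeed $\ad_H^{-1}B=\int_0^\infty e^{-uH}Be^{uH}du$ if $I$ is above $I'$, and the other case is symmetric.

\subsection{Conjugation to a block diagonal operator}

For $Y\in\cY$ put $Y_w=P_IYP_{I'}$ and
\[
X_w=-\sum_{m\ge0}\ad_H^{-m-1}(\im\partial_t)^mS_{d_w}Y_w,\qquad R_w=(1-S_{d_w})Y_w .
\]
By \eqref{filter} the series converges, $\sup_t\|X_w\|\le Cd_w^{-1}\sup_t\|Y_w\|$, and
\begin{equation}\label{hom}
[H,X_w]-\im\dot X_w=-Y_w+R_w .
\end{equation}
The maps $Y_w\mapsto X_w$ and $Y_w\mapsto R_w$ commute with $\partial_t$ and with multiplication by powers of $G$ on either side.

Put $\kappa=\mu-(\mu+1)\nu>0$. We have $G\le e_b$ on both ranges, and $e_b^\nu/d_w=c_0^{-1}2^{-q}b^{-\kappa}$. Therefore, for $p\in\{0,n\}$ and $p'\in\{p,p+\nu\}$,
\begin{equation}\label{Xw}
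\sup_t\|G^{p'}\partial_t^\ell X_wG^{-p'}\|\le C\,2^{-q}b^{-\kappa}\sup_t\|G^p\partial_t^\ell Y\,G^{-p-\nu}\| .
\end{equation}
By \eqref{six}, the sum $\Gamma Y=\sum_wX_w$ converges in norm with its derivatives, and
\[
\|\Gamma Y\|_\cX\le CJ^{-\kappa}\|Y\|_\cY .
\]
So for $J$ large the map
\[
Y\longmapsto V+V\,\Gamma Y-(\Gamma Y)\,Y^{\rm d}
\]
is a contraction of the ball of radius $2A$ in $\cY$. From now on $Y$ is its fixed point, and
\[
X=\Gamma Y,\qquad W=1+X,\qquad Z=Y^{\rm d},\qquad R=\sum_wR_w .
\]
We may assume $\|X\|_\cX\le1/2$. For an operator $B$ write $\tilde B=G^nBG^{-n}$.

\begin{lemma}\label{rem}
There is $c>0$ such that, with $\varepsilon=E^\nu\eta(cE^\alpha)$ and uniformly in $t$,
\[
\|R\|+\|\tilde R\|\le C\varepsilon,\qquad\|\tilde R-R\|\le C\varepsilon/J,\qquad\|\tilde X-X\|\le C/J .
\]
\end{lemma}

\begin{proof}
Apply the second inequality of \eqref{filter} and minimize over $\ell\ge2$. Then use \eqref{eta} and $(\mu+1)\nu<\mu$. This gives
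\[
\|R_w\|+\|\tilde R_w\|\le Ce_b^\nu\,\eta(c\,2^qb^\mu)\le C\,4^{-q}(J/b)^{\mu}\varepsilon .
\]
With \eqref{six} this proves the first bound.

Next we claim that every $B=P_IBP_{I'}$ with $(I,I')\in\mathcal W_q$ satisfies
\[
\|\tilde B-B\|\le C\,\frac{2^q}{b}\big(\|B\|+\|\tilde B\|\big).
\]
This is obvious if $2^q\ge b/8$. Otherwise $I\cup I'\subset(b-4\cdot2^q,b]$, so $(G/e_b)^{\pm n}=1+O(2^q/b)$ on both ranges, and the claim follows.

Using \eqref{six} and \eqref{Xw} we conclude that
\[
\|\tilde R-R\|\le C\sum_q\frac{2^q}{J}4^{-q}\varepsilon\le\frac{C\varepsilon}J,\qquad
\|\tilde X-X\|\le C\sum_q(J+2^q)^{-1-\kappa}\le\frac CJ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Summing \eqref{hom} gives, block by block,
\[
[H,X]=\im\dot X-Y+Z+R .
\]
For $p=0,n$ the right side is bounded from $\cH^{2p+2\nu}$ to $\cH^{2p}$. Hence $X$ preserves $\cH^{2p+2}$. For $\Lambda$ large, its norm with respect to $\|G^p(H+\Lambda)\cdot\|_0$ is at most $3/4$. So $W^{-1}$ also preserves $\cH^{2p+2}$, which justifies the computations below.

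Since $Y=V+VX-XZ$, the last identity can be rewritten as
\[
LW-\im\dot W=W(H+Z)+R .
\]
Let $\psi$ be a solution and $\phi=W^{-1}\psi$. Then $\im\dot\phi=(H+Z+W^{-1}R)\phi$. The operator $G$ commutes with $H+Z$. Therefore $u=WG^n\phi$ satisfies
\[
\im\dot u-Lu=W[G^n,W^{-1}R]\phi=\Big((\tilde R-R)-(\tilde X-X)\tilde W^{-1}\tilde R\Big)W^{-1}u .
\]
Now $L(t)$ is self-adjoint and $J=E^{1-\alpha}$. So Lemma \ref{rem} gives
\[
\Big|\frac d{dt}\|u\|_0\Big|\le\frac{C\varepsilon}J\|u\|_0\le\frac{C}{T(c'E)}\|u\|_0,\qquad c'=c^{1/\alpha}.
\]
Moreover $\|u\|_0\asymp\|G^n\psi\|_0\asymp\|(H+E)^n\psi\|_0$.

Given $t$ and $s$, take the least admissible $J$ with $c'e_J\ge\cE(t-s)$. Then $E\le C\cE(t-s)$ and $|t-s|\le T(c'E)$. Gronwall's lemma yields
\[
\|(H+E)^{p}\,\cU(t,s)\,(H+E)^{-p}\|\le C
\]
for $p=n$. The case $p=0$ is unitarity, and interpolation gives $p=k/2$.
\end{proof}

\section{Lower bounds}

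We write $v\otimes w$ for the operator $\psi\mapsto\la w,\psi\ra v$, which is antilinear in $w$. The abbreviation h.c. denotes the adjoint of the preceding term.

\subsection{A chain of pulses}

Fix $f\in C_c^\infty(0,1)$ with $f\ge0$ and $\int f=\pi/2$. Let $(u_j)_{j\ge j_0}$ be orthonormal. Let $K_j(t)$ be self-adjoint, strongly continuous and $4\pi$-periodic, with $\|K_j\|\le2$ and with mean value
\[
\bar K_j=\delta_j(u_{j+1}\otimes u_j+{\rm h.c.}),\qquad0<\delta_j\le1 .
\]
Given $0<\epsilon_j\le1$ and $d_j\ge1$, put $t_{j_0}=0$ and
\begin{equation}\label{pulse}
t_{j+1}=t_j+\frac1{\epsilon_j\delta_j},\qquad a_j^0(t)=\epsilon_jf\big(\epsilon_j\delta_j(t-t_j)\big),\qquad a_j=S_{d_j}a_j^0 .
\end{equation}

\begin{lemma}\label{chain}
Let $\im\dot\phi=\sum_ja_j(t)K_j(t)\phi$ and $\phi(0)=u_{j_0}$. For $t\in[t_j,t_{j+1}]$ there is a unit vector in $\operatorname{span}(u_j,u_{j+1})$ whose distance to $\phi(t)$ is at most
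\begin{equation}\label{err}
C_N\sum_i\Big(\frac{\epsilon_i\delta_i}{d_i}\Big)^N\frac1{\delta_i}+C\sum_{i:\ K_i\text{ not constant}}\frac{\epsilon_i}{\delta_i},
\end{equation}
for any $N\ge1$.
\end{lemma}

\begin{proof}
By Duhamel's formula, replacing each $a_i$ by $a_i^0$ changes the solution by at most $2\sum_i\|a_i-a_i^0\|_{L^1}$. By \eqref{filter} this is bounded by the first sum. The functions $a_i^0$ have disjoint supports.

Let $U$ and $\bar U$ be the propagators of $a_i^0K_i$ and $a_i^0\bar K_i$. The primitive $B(t)=\int_0^t(K_i-\bar K_i)$ is bounded by $16\pi$, and
\[
U(t,t_i)-\bar U(t,t_i)=-\im\int_{t_i}^tU(t,\tau)\,a_i^0(\tau)\dot B(\tau)\,\bar U(\tau,t_i)\,d\tau .
\]
An integration by parts bounds this by
\[
C\big(\|a_i^0\|_{L^\infty}+\|\dot a_i^0\|_{L^1}+\|a_i^0\|_{L^2}^2\big)\le C\epsilon_i/\delta_i .
\]
Finally $\bar U$ preserves $\operatorname{span}(u_i,u_{i+1})$, and $\bar U(t_{i+1},t_i)u_i=-\im u_{i+1}$. The errors add up, by unitarity.
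\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Choose a unit vector $u_j$ in the spectral subspace of $\sigma_j$. In \eqref{pulse} take
\[
K_j=u_{j+1}\otimes u_j+{\rm h.c.},\qquad\delta_j=1,\qquad d_j=j^\mu,\qquad\epsilon_j=e_j^\nu\,\eta(j^\mu).
\]
By \eqref{eta}, $\epsilon_j$ is decreasing and $\epsilon_j\le Cj^{-\mu}$. Define
\[
V(t)=\sum_{j\ge j_0}a_j(t)\,e^{-\im tH}K_je^{\im tH}.
\]
The set $\sigma_j\cup\sigma_{j+1}$ has diameter $O(j^\mu)$. So by \eqref{filter} the $\ell$-th derivative of the $j$-th term has norm at most
\[
C(Cj^\mu)^\ell\epsilon_j\le C^{\ell+1}M_\ell\,e_j^\nu .
\]
For $\ell=0,1$ we have used $\eta(x)\le M_2x^{-2}$. The matrix of $V$ is block tridiagonal, so the bounds in (V)$_{M,\nu}$ hold for every $n$. Since $t_j\to\infty$ and $\chi$ decays rapidly, the series converges in norm with all its derivatives, locally uniformly in $t$.

Let $\psi$ be the solution with $\psi(0)=u_{j_0}$. Lemma \ref{chain} applies to $\phi=e^{\im tH}\psi$. With $N$ large and then $j_0$ large, \eqref{err} is at most $1/2$. Hence $\|\psi(t)\|_k\ge c_ke_j^{k/2}$ for $t\in[t_j,t_{j+1}]$. For such $t$ we have $t\le j/\epsilon_j=T(e_j)$, that is, $e_j\ge\cE(t)$.

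(ii) Here $\mu=1$. Take $u_j=(2\pi)^{-1/2}e^{\im jx}$, $\delta_j=1$, $d_j=j$, $\epsilon_j=\eta(j)$ and
\[
V(t,x)=2\sum_{j\ge j_0}a_j(t)\cos\big(x-(2j+1)t\big).
\]
Then $e^{\im tH}Ve^{-\im tH}=\sum_ja_jK_j$, where
\[
K_j(t)=\sum_{l\in\mathbb Z}e^{2\im(l-j)t}u_{l+1}\otimes u_l+{\rm h.c.}
\]
This family has the required mean value. Since $\epsilon_j\le M_2j^{-2}$, the error \eqref{err} is at most $1/2$ for $j_0$ large. The lower bound follows as in (i).

It remains to check the regularity of $V$. The support of $\hat\chi$ gives $|\chi^{(m)}(t)|\le C\la t\ra^{-2}$ uniformly in $m$. Hence
\[
\big|\partial_t^\ell\big(a_j(t)e^{-\im(2j+1)t}\big)\big|\le C(4j)^\ell\eta(j)\int_{t_j}^{t_{j+1}}\frac{j\,d\tau}{\la j(t-\tau)\ra^2}.
\]
The intervals $[t_j,t_{j+1})$ are disjoint and have length at least $1$. At most three of them meet $[t-1,t+1]$, and each of these contributes at most $\pi$ to the sum of the integrals. The others contribute at most $2$ in total. Since $j^\ell\eta(j)\le CM_\ell$, the proof is complete.
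\end{proof}

\begin{remark}
In (i) both $V$ and $[V,H]$ are bounded on every $\cH^k$, because $\epsilon_jj^\mu$ is bounded. The lower bound is therefore not an effect of having dropped hypothesis (H2) of \cite{MR}.
\end{remark}

\subsection{Perturbations which close the gaps}

\begin{proof}[Proof of Theorem \ref{T3}]
The bound \eqref{poly} was proved in Lemma \ref{exist}. For the example, put $\omega=1/(1-\nu)$ and $j(i)=\lfloor i^{(1-\alpha)\omega}\rfloor$. This sequence is strictly increasing because $(1-\alpha)\omega\ge1$.

Choose a unit vector $w_i$ in the spectral subspace of $\sigma_{j(i)}$. On that subspace $H\asymp i^\omega$, and (Hgap) gives
\begin{equation}\label{diam}
\operatorname{diam}\big(\sigma_{j(i)}\cup\sigma_{j(i')}\big)\le C(1+|i-i'|)\max(i,i')^{\omega-1}.
\end{equation}
Let $\theta(t)=\sqrt{4+t^2}$ and
\[
\phi(t)=\sum_{i\ge1}\phi_i(t)w_i,\qquad\phi_i=e^{-(i-\theta)^2}\Big(\sum_{l\ge1}e^{-2(l-\theta)^2}\Big)^{-1/2}.
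\]
Define
\[
e(t)=\sum_i\phi_i^2\,\la w_i,Hw_i\ra,\qquad\xi=\im\dot\phi-(H-e)\phi,\qquad V=\xi\otimes\phi+\phi\otimes\xi .
\]
For real $t$ we have $\|\phi\|_0=1$ and $\la\phi,\xi\ra=0$, so $V\phi=\xi$. Therefore $\psi=e^{-\im\int_0^te}\phi$ solves \eqref{eq}. Clearly $\|\psi(t)\|_k\asymp\la t\ra^{\omega k/2}$.

In the strip $|\operatorname{Im}t|<1$ the function $\theta$ is holomorphic and $|\theta'|\le1$. In a narrower strip the normalizing sum has real part bounded below. So $\phi$, $e$ and $\xi$ are holomorphic there. With $\theta_0=\theta(\operatorname{Re}t)$, the $i$-th component of $\phi$ is $O(e^{-(i-\theta_0)^2})$. By \eqref{diam} and $\sum\phi_i^2=1$, the $i$-th component of $\xi$ is $O(\theta_0^{\omega-1}e^{-(i-\theta_0)^2/2})$. Since $\omega-1=\omega\nu$, for every real $a$ we get
\[
\|H^a\phi\|_0\le C_a\theta_0^{\omega a},\qquad\|H^a\xi\|_0\le C_a\theta_0^{\omega(a+\nu)} .
\]
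The holomorphic extension of $V$ is $\xi(t)\otimes\phi(\bar t)+\phi(t)\otimes\xi(\bar t)$. Hence $H^pVH^{-p-\nu}$ is bounded in the strip for every $p$, and Cauchy's estimates finish the proof.
\end{proof}

\section{Growth of norms when the gaps stay open}

\subsection{Proof of Theorem \ref{T4}(i)}

Fix a large $j$ and put $E=2^j$, $\Delta=E^\alpha$ and $N=\lfloor c_1E^\beta\rfloor$. The small constant $c_1$ is chosen below. Let $\|\cdot\|_*$ be the larger of the norms of $\cL(\cH^0)$ and $\cL(\cH^{2n})$. Let $P(t)$ be the spectral projector of $L(t)$ on $(-\infty,\lambda_j(t))$, and let $Q=1-P$.

\medskip
\noindent\emph{Step 1: an iteration.}
Fix $t_0$. For $t$ near $t_0$ and $y\in\R$ put $R(t,y)=(L(t)-\lambda_j(t_0)-\im y)^{-1}$. By Lemma \ref{exist} and the spectral theorem, for $p=0,n$,
\begin{equation}\label{res}
\|R(t_0,y)\|_*\le\frac C{\Delta+|y|},\qquad
\|R(t_0,y)\|_{\cL(\cH^{2p},\cH^{2p+2\nu})}\le C\frac{(E+|y|)^\nu}{\Delta+|y|}\le\frac{CE^\nu}\Delta .
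\end{equation}
Define
\[
\cI B=-\frac1{2\pi}\int_\R R(t,y)BR(t,y)\,dy .
\]
The residue theorem shows that $\dot P=-\cI\dot V$. It also shows that, for $B=QBP$, the operator $\cI B$ is the unique solution of $[L,X]=B$ with $X=QXP$. Define $X_m(t)=QX_mP$ for all real $t$ by
\[
X_0=0,\qquad X_{m+1}=\im\,\cI\Phi(X_m),\qquad\Phi(X)=Q(\dot P+\dot X+X\dot PX)P .
\]
We claim that $X=X_N$ and $\mathcal R=[L,X]-\im\Phi(X)$ satisfy, uniformly in $t$,
\begin{equation}\label{super}
\|X\|_*\le CE^{\nu-2\alpha},\qquad\|\mathcal R\|\le C\Delta\,2^{-N}.
\end{equation}

For $m\le N$, the values of $X_m$ and $\Phi(X_m)$ at $t_0$ depend only on the derivatives of $V$ at $t_0$ of order at most $N+1$. To prove \eqref{super} at $t_0$ we may thus replace $V$ by its Taylor polynomial of degree $N+1$.

For $1\le\ell\le N+1$ we have $\ell!^{\gamma-1}\le(N+1)^{(\gamma-1)(\ell-1)}$. So on the complex disc
\[
|t-t_0|\le\varrho:=c_2\min\big(N^{1-\gamma},\Delta E^{-\nu}\big)
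\]
this polynomial satisfies $\|\dot V(t)\|\le C$ and $\|V(t)-V(t_0)\|\le C\varrho$ in $\cL(\cH^{2p+2\nu},\cH^{2p})$, for $p=0,n$.

If $c_2$ is small, a Neumann series extends \eqref{res} to the whole disc. Hence $P$, $\cI$ and the $X_m$ are holomorphic there. Using $\nu<1$ for the integral defining $\dot P$, we get
\[
\|\cI B\|_*\le C\Delta^{-1}\|B\|_*,\qquad\|\dot P\|_*\le CE^\nu/\Delta,\qquad\|P\|_*\le C .
\]
In particular $\|X_1\|_*\le\vartheta:=CE^{\nu-2\alpha}$.

Let $D_m$ be the concentric disc of radius $\varrho(1-\frac m{N+2})$. Suppose that $\|X_i-X_{i-1}\|_*\le2^{1-i}\vartheta$ on $D_i$ for $1\le i\le m$, where $m\le N$. Cauchy's estimate gives, on $D_{m+1}$,
\[
\|\Phi(X_m)-\Phi(X_{m-1})\|_*\le C\Big(\frac N{\varrho\Delta}+\vartheta^2\Big)\Delta\,2^{-m}\vartheta .
\]
By the definition of $\beta$,
\[
\frac N{\varrho\Delta}=\frac1{c_2}\max\Big(\frac{N^\gamma}\Delta,\frac{NE^\nu}{\Delta^2}\Big)\le\frac{c_1}{c_2}.
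\]
Also $\vartheta\to0$ as $j\to\infty$. So the induction closes when $c_1$ is small and $j$ is large. Since $\mathcal R=\im(\Phi(X_{N-1})-\Phi(X_N))$, the claim \eqref{super} follows.

\medskip
\noindent\emph{Step 2: an almost invariant subspace.}
The operator $\Pi=P+X$ is a projector with $\Pi P=\Pi$, and its range lies in $\cH^2$. Using $P\dot PP=0$ and $P\dot X=-\dot PX$, one finds
\[
(1-\Pi)(L\Pi-\im\dot\Pi)P=[L,X]-\im\Phi(X)=\mathcal R .
\]
Let $g\in\Ran\Pi(t)$. Then
\[
\cU(t+h,t)g-\Pi(t+h)P(t)g=-\im h(L\Pi-\im\dot\Pi)Pg+o(h).
\]
The right side equals $-\im h\mathcal Rg$, up to a vector of $\Ran\Pi(t+h)$ and an error $o(h)$. Hence
\[
\dist\big(\cU(t+h,t)g,\Ran\Pi(t+h)\big)\le|h|\,\|\mathcal R\|\,\|g\|_0+o(h).
\]

Now let $\psi$ be a solution, and take for $g$ the orthogonal projection of $\psi(t)$ on $\Ran\Pi(t)$. We see that the continuous function $D(t)=\dist(\psi(t),\Ran\Pi(t))$ has upper Dini derivative at most $\|\mathcal R\|\|\psi\|_0$, in both time directions. Moreover $D\le\|(Q-X)\psi\|_0\le2D$. Restoring the index $j$ in $Q$, $X$ and $N$, we obtain
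\begin{equation}\label{leak}
\|(Q_j-X_j)(t)\psi(t)\|_0\le2\|(Q_j-X_j)(s)\psi(s)\|_0+C|t-s|\,2^{j-N_j}\|\psi(s)\|_0 .
\end{equation}

\medskip
\noindent\emph{Step 3: summation.}
By Lemma \ref{exist} and the spectral theorem, uniformly in $t$ and $J$,
\[
\|\psi\|_{2n}^2+4^{Jn}\|\psi\|_0^2\asymp4^{Jn}\|\psi\|_0^2+\sum_{j\ge J}4^{jn}\|Q_j(t)\psi\|_0^2 .
\]
Since $X_j=Q_jX_j$, the bound \eqref{super} gives
\[
2^{jn}\|X_j\psi\|_0\le C\|X_j\psi\|_{2n}\le C2^{-j(2\alpha-\nu)}\|\psi\|_{2n}.
\]
So for $J$ large we may replace $Q_j$ by $Q_j-X_j$ in the equivalence above. Then \eqref{leak} yields
\[
\|\psi(t)\|_{2n}\le C\|\psi(s)\|_{2n}+C\Big(2^{Jn}+|t-s|\sum_{j\ge J}2^{j(n+1)-N_j}\Big)\|\psi(s)\|_0 .
\]
The last sum is at most $C2^{-N_J/2}$. Choose $J$ so that $2^{J\beta}$ is comparable to a large multiple of $\log(2+|t-s|)$. This proves (i) for $k=2n$, and interpolation gives the other values. \qed

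\subsection{Proof of Theorem \ref{T4}(ii) and (iii)}

If $\beta=\alpha/\gamma$, take any $H$ as in Theorem \ref{T2}(i) and the perturbation of order $0$ given there. It satisfies (Lgap), and it is also of order $\nu$. It remains to treat analytic perturbations with $\alpha<\nu\le2\alpha$ and $\nu<1$. We use the following lemma, proved in Appendix \ref{LZ}.

\begin{lemma}\label{two}
There are constants $C_0,C$ with the following property. Let $g\ge C_0$ be an integer and let $g\le v_0\le g^2/C_0$. Then for some $v\in[v_0,v_0+C]$ the equation
\[
\im\dot\phi=h(t)\phi,\qquad h(t)=\begin{pmatrix}v\cos t&g\\ g&-v\cos t\end{pmatrix},
\]
has an orthonormal basis of solutions $\phi^\pm(t)=\sum_{m\in\mathbb Z}\phi_m^\pm e^{-\im(m\pm1/4)t}$, with
\[
\max\big(|\phi_m^+|,|\phi_{m+1}^+|\big)\ge g^{-1}e^{-Cg^2/v}\qquad\text{for }|m|\le g .
\]
\end{lemma}

\noindent\emph{The operators $H$ and $V_0$.}
For $j\ge j_0$, with $j_0$ large, apply the lemma with $g=g_j=\lceil C_02^{j\alpha}\rceil$ and $v_0=2^{j\nu}$. Call $h_j$ the resulting matrix and $\rho_j$ the lower bound. Thus
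\[
\log(1/\rho_j)\le C\big(j+2^{j(2\alpha-\nu)}\big).
\]
Put $\Delta_j=\lfloor g_j/2\rfloor$. Let $\Lambda$ be the set of integers $\lambda\ge2^{j_0}$ lying in none of the intervals $(2^j,2^j+\Delta_j)$. Take
\[
\cH^0=\ell^2(\Lambda)\oplus\bigoplus_{j\ge j_0}\mathbb C^2_j .
\]
On the canonical basis of $\ell^2(\Lambda)$ set $Hw_\lambda=\lambda w_\lambda$ and $V_0w_\lambda=0$. On $\mathbb C_j^2$ set $H=2^j$ and $V_0=h_j(t)$.

Then $V_0$ is analytic of order $\nu$ and commutes with $H$. The eigenvalues of $h_j(t)$ have modulus between $g_j$ and $2^j/8$. So the spectrum of $H+V_0(t)$ misses all the intervals $(2^j,2^j+\Delta_j)$. Let $\cU_0$ be the propagator of $H+V_0$.

\medskip
\noindent\emph{The couplings.}
Arrange the vectors $w_\lambda$ in increasing order. Insert $\phi^+(0)\in\mathbb C_j^2$ between $w_{2^j}$ and $w_{2^j+\Delta_j}$. This is the chain to which we apply Lemma \ref{chain}. To each link we attach an operator $B(t)$, and we put $K(t)=\cU_0(t,0)^*B(t)\cU_0(t,0)$.
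\begin{itemize}
\item For a link $(w_\lambda,w_{\lambda+1})$ take $B=e^{-\im t}w_{\lambda+1}\otimes w_\lambda+{\rm h.c.}$ Then $K$ is constant and $\delta=1$.
\item For a link joining $\phi^+(0)$ to $w_{2^j+m}$, where $m\in\{0,\Delta_j\}$, choose $m'\in\{m,m+1\}$ with $\delta:=|\phi^+_{m'}|\ge\rho_j$. Take
\[
B=e^{-\im(m'-m+1/4)t}\,\delta^{-1}\phi^+_{m'}\otimes w_{2^j+m}+{\rm h.c.}
\]
\end{itemize}
In the second case
\[
\la\phi^\pm(0),K(t)w_{2^j+m}\ra=\delta^{-1}\sum_l\la\phi_l^\pm,\phi_{m'}^+\ra\,e^{\im(l-m'\pm1/4-1/4)t}.
\]
This function is $4\pi$-periodic. Its mean is $\delta$ for the sign $+$ and $0$ for the sign $-$. So $K$ has the form required in Lemma \ref{chain}.

\medskip
\noindent\emph{Conclusion.}
There are at most $2^j$ links between $w_{2^j}$ and $w_{2^{j+1}}$. For each of them take $\epsilon=4^{-j}\delta$ and $d=1$ in \eqref{pulse}. With $N=1$, the error \eqref{err} is at most $C\sum_{j\ge j_0}2^{-j}\le1/2$.

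Let $V_1=\sum a(t)B(t)$, the sum running over all links. Each term has time frequencies in $[-2,2]$ and norm at most $C_k4^{-j}$ in $\cL(\cH^k)$. So $V_1$ is analytic of order $0$. Hence $V=V_0+V_1$ is analytic of order $\nu$, and (Lgap) holds with $\lambda_j=2^j+\Delta_j/2$.

Consider the solution starting at $w_{2^{j_0}}$. During the pulses between $w_{2^j}$ and $w_{2^{j+1}}$, Lemma \ref{chain} gives $\|\psi(t)\|_k\ge\frac12 2^{jk/2}$. At these times
\[
t\le\sum_{i\le j}8^i\rho_i^{-2}\le\exp\Big(C\big(j+2^{j(2\alpha-\nu)}\big)\Big).
\]
This proves (ii) when $\nu<2\alpha$, and (iii) when $\nu=2\alpha$. \qed

\section{Applications}

\subsection{The circle and Zoll manifolds}

Let $H=1-\Delta_g$ on the circle or on a Zoll manifold, so that $\cH^k$ is the usual Sobolev space. After a rescaling, the large eigenvalues of $\sqrt{-\Delta_g}$ lie within $O(1/j)$ of the points $j+{\rm const}$ \cite{CdV}. So (Hgap) holds with $\alpha=1/2$.

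Let $V(t)$ be a symmetric pseudodifferential operator of order $m\ge0$. Assume that each seminorm of $\partial_t^\ell V(t)$ is $O(A_1^\ell M_\ell)$, uniformly in $t$. Then (V)$_{M,m/2}$ holds for every $n$. Theorems \ref{T1}, \ref{T2} and \ref{T4} give the following.

\begin{corollary}
If $m<1$, then for every $k\ge0$
\[
\|\cU(t,s)\|_{\cL(H^k)}\le C\begin{cases}(\log(2+|t-s|))^{\gamma k}&\text{in the Gevrey class of index }\gamma\ge1,\\ \la t-s\ra^{k/(r+1-m)}&\text{in the class }C^r,\ r\ge2 .\end{cases}
\]
The first bound also holds for $m=1$ if $\sup_t\|V(t)H^{-1/2}\|$ is small enough. On the circle, with $m=0$, both bounds are attained by real potentials.
\end{corollary}

\noindent\emph{Comparison with previous results:} For analytic $V$, the exponent in \cite{MR} is $k/(1-m)$, and it is replaced here by $k$. For $1\le m<2$ the bound $\la t\ra^\varepsilon$ is proved in \cite{BGMR}.

Theorem \ref{T2}(ii) also gives lower bounds on every torus $\T^d$, by letting the potential depend on one variable. For potentials whose $\ell$-th time derivatives are $O(e^{B\ell^p})$, $p>1$, Wu and Xue \cite{WX} prove the bound $\exp(C(\log t)^{1-1/p})$. The weight $M_\ell=\ell!\,e^{B\ell^p/2}$ has $\log\cE(t)\asymp(\log t)^{1-1/p}$. So their exponent $1-1/p$ cannot be lowered.

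\subsection{Anharmonic oscillators}

Let $H=-\partial_x^2+x^{2l}+p(x)\ge1$ on $\R$, where $l\ge2$ is an integer and $p$ is a real polynomial of degree less than $2l$. Let $V(t,x)$ be real, with
\[
|\partial_t^\ell\partial_x^iV(t,x)|\le C_iA_1^\ell\,\ell!^\gamma\la x\ra^{(m-i)_+}\qquad\forall\,\ell,i\ge0 .
\]

\begin{corollary}
If $0\le m<2l-2$, then for every $k\ge0$
\[
\|\cU(t,s)\|_{\cL(\cH^k)}\le C\big(\log(2+|t-s|)\big)^{kl\max\left(\frac\gamma{l-1},\,\frac1{2l-2-m}\right)} .
\]
\end{corollary}

\begin{proof}
Assumption (V)$_{M,\nu}$ holds with $\nu=m/(2l)$, as in \cite[Section 5.1]{MR}. The eigenvalues $E_i(t)$ of $L(t)$ are continuous in $t$. By the min-max principle, $E_i(t)\asymp i^{2l/(l+1)}$ for large $i$, uniformly in $t$. By Lemma \ref{gaps}, $E_{i+1}-E_i\ge cE_i^\alpha$ with $\alpha=(l-1)/(2l)$. The midpoints of suitable gaps therefore satisfy (Lgap), and Theorem \ref{T4}(i) applies.
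\end{proof}

\noindent\emph{Comparison with previous results:} For analytic $V$, the result of \cite{MR} requires $m<l-1$ and has the exponent $kl/(l-1-m)$. Here the range of $m$ is doubled, and the exponent is $kl/(l-1)$ for all $m\le l-1$. For $m\ge l-1$ we know only of the bound $\la t\ra^\varepsilon$ of \cite{BGMR}, which concerns a class of pseudodifferential perturbations. Our lower bounds use general operators, and we do not claim that the exponents of this corollary are attained by potentials.

\appendix

\section{Proof of Lemma \ref{two}}\label{LZ}

\emph{Choice of $v$.}
The eigenvalues of $h$ are $\pm\omega$, where $\omega=(g^2+v^2\cos^2t)^{1/2}$. Its eigenvectors are obtained from the canonical basis by a rotation through a $2\pi$-periodic angle $\vartheta(t)$, with
\[
|\dot\vartheta|=\frac{gv|\sin t|}{2\omega^2},\qquad\int_0^{2\pi}|\dot\vartheta|\,dt\le\pi .
\]
In this moving basis the generator is $\operatorname{diag}(\omega,-\omega)$ plus an off-diagonal term of modulus $|\dot\vartheta|$.

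The function $\dot\vartheta/\omega$ is $O(v/g^2)$ and is monotone on each quarter period. So one integration by parts in Duhamel's formula shows that the monodromy matrix has trace
\[
2\cos\int_0^{2\pi}\omega\,dt+O(v/g^2).
\]
For $v\ge g$ we have $\partial_v\int_0^{2\pi}\omega\,dt\ge\pi/\sqrt2$. If $C_0$ is large, the trace therefore vanishes for some $v\in[v_0,v_0+C]$. The monodromy matrix belongs to $SU(2)$, so its eigenvalues are then $\mp\im$. This gives the solutions $\phi^\pm$. Write $\phi=\phi^+$.

\medskip
\noindent\emph{One coefficient is not small.}
Let $F$ be the Fej\'er kernel of degree $g-1$ centred at $\pi/2$. In the $L^2$ norm over one period, $\|\dot F\|\le g\|F\|$ and $\|F\cos t\|\le Cg^{-1}\|F\|$. Since $|\phi(t)|=1$, we have $\|F\phi\|=\|F\|$ and
\[
\|\partial_t(F\phi)\|\le(2g+Cv/g)\|F\|\le3g\|F\| .
\]
So the part of $F\phi$ with frequencies in $[-6g,6g]$ has norm at least $\|F\|/2$. This part involves only the $\phi_m$ with $|m|\le8g$. Thus $\sum_{|m|\le8g}|\phi_m|\ge1/2$, and $|\phi_m|\ge c/g$ for one such $m$.

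\medskip
\noindent\emph{Propagation.}
In Fourier variables the equation reads
\[
\frac v2\begin{pmatrix}1&0\\0&-1\end{pmatrix}(\phi_{m+1}+\phi_{m-1})=\begin{pmatrix}m+\frac14&-g\\-g&m+\frac14\end{pmatrix}\phi_m .
\]
Hence $|\phi_{m+1}+\phi_{m-1}|\le C(g/v)|\phi_m|$ for $|m|\le9g$. In this range, consecutive values of $(|\phi_m|^2+|\phi_{m+1}|^2)^{1/2}$ differ by a factor at most $1+Cg/v$. After at most $9g$ steps we have lost a factor at most $e^{Cg^2/v}$. Since $g^2/v\ge1$, the constants can be absorbed in the exponential. \qed

\section{Gaps of anharmonic oscillators}

\begin{lemma}\label{gaps}
Let $l\ge2$ and let $W\in C^1(\R)$ be real, with
\[
|W-x^{2l}|\le C_0\la x\ra^{2l-1},\qquad|W'-2lx^{2l-1}|\le C_0\la x\ra^{2l-2}.
\]
Then the eigenvalues of $-\partial_x^2+W$ satisfy $E_{i+1}-E_i\ge cE_i^{(l-1)/(2l)}$ whenever $E_i\ge C$. The constants $c$ and $C$ depend only on $l$ and $C_0$.
\end{lemma}

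\begin{proof}
For $E$ large, let $u$ be a real solution of $-u''+Wu=Eu$ with $\int_0^\infty u^2=1$. It decays faster than any power, and so does $u'$. Put $I_q=\int_0^\infty x^qu^2$ and $\mathcal N=Eu(0)^2+u'(0)^2$. We first show that
\begin{equation}\label{N}
\mathcal N\ge cE^{1-1/(2l)} .
\end{equation}
Multiplying the equation by $u'$, $xu$, $xu'$ and $u$, and integrating over $(0,\infty)$, we obtain
\begin{gather*}
\int W'u^2=u'(0)^2+(E-W(0))u(0)^2,\qquad\int x\big(u'^2+(W-E)u^2\big)=\tfrac12u(0)^2,\\
2E=\int(2W+xW')u^2+u(0)u'(0).
\end{gather*}
We may assume $\mathcal N\le E^{1-1/(2l)}$. The first identity gives $I_{2l-1}\le C(\mathcal N+1)$. The second, together with $I_1\le I_{2l+1}^{1/(2l+1)}$, gives $I_{2l+1}\le CE^{1+1/(2l)}$. The third gives $E\le CI_{2l}$. Now \eqref{N} follows from $I_{2l}^2\le I_{2l-1}I_{2l+1}$. The same bound holds on $(-\infty,0)$.

For $E\in[E_i,2E_i]$ let $u_\pm$ be the solutions normalized in $L^2(\R_\pm)$. Define continuous angles by
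\[
\cot\theta_\pm(E)=\frac{u_\pm'(0)}{\sqrt{E_i}\,u_\pm(0)} .
\]
The usual Wronskian identity gives
\[
\partial_E\theta_\pm=\mp\frac{\sqrt{E_i}}{E_iu_\pm(0)^2+u_\pm'(0)^2}.
\]
So $\theta_--\theta_+$ is strictly increasing, and by \eqref{N} its derivative is at most $CE_i^{-(l-1)/(2l)}$. The eigenvalues are the points where $\theta_--\theta_+\in\pi\mathbb Z$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGMR} D. Bambusi, B. Gr\'ebert, A. Maspero, D. Robert, Growth of Sobolev norms for abstract linear Schr\"odinger equations, \emph{J. Eur. Math. Soc.} 23 (2021), 557--583.
\bibitem{BL} D. Bambusi, B. Langella, Growth of Sobolev norms in quasi integrable quantum systems, arXiv:2202.04505.
\bibitem{Bl} C. Bloch, Sur la th\'eorie des perturbations des \'etats li\'es, \emph{Nuclear Phys.} 6 (1958), 329--347.
\bibitem{Bo1} J. Bourgain, Growth of Sobolev norms in linear Schr\"odinger equations with quasi-periodic potential, \emph{Comm. Math. Phys.} 204 (1999), 207--247.
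\bibitem{Bo2} J. Bourgain, On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential, \emph{J. Anal. Math.} 77 (1999), 315--348.
\bibitem{Ch} A. Chabert, Weakly turbulent solution to Schr\"odinger equation on the two-dimensional torus with real potential decaying at infinity, arXiv:2305.15939.
\bibitem{CdV} Y. Colin de Verdi\`ere, Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques, \emph{Comment. Math. Helv.} 54 (1979), 508--522.
\bibitem{De} J.-M. Delort, Growth of Sobolev norms of solutions of linear Schr\"odinger equations on some compact manifolds, \emph{Int. Math. Res. Not.} (2010), 2305--2328.
\bibitem{FZ} D. Fang, Q. Zhang, On growth of Sobolev norms in linear Schr\"odinger equations with time dependent Gevrey potential, \emph{J. Dynam. Differential Equations} 24 (2012), 151--180.
\bibitem{Ho} J. S. Howland, Floquet operators with singular spectrum, I and II, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 50 (1989).
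\bibitem{Jo} A. Joye, Absence of absolutely continuous spectrum of Floquet operators, \emph{J. Stat. Phys.} 75 (1994), 929--952.
\bibitem{JP} A. Joye, C.-E. Pfister, Superadiabatic evolution and adiabatic transition probability between two nondegenerate levels isolated in the spectrum, \emph{J. Math. Phys.} 34 (1993), 454--479.
\bibitem{Ka} T. Kato, Linear evolution equations of ``hyperbolic'' type, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 17 (1970), 241--258.
\bibitem{Ma} A. Maspero, Lower bounds on the growth of Sobolev norms in some linear time dependent Schr\"odinger equations, \emph{Math. Res. Lett.} 26 (2019), 1197--1215.
\bibitem{MR} A. Maspero, D. Robert, On time dependent Schr\"odinger equations: global well-posedness and growth of Sobolev norms, \emph{J. Funct. Anal.} 273 (2017), 721--781; arXiv:1610.03359.
\bibitem{Nei} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984), 133--139.
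\bibitem{Ne1} G. Nenciu, Linear adiabatic theory. Exponential estimates, \emph{Comm. Math. Phys.} 152 (1993), 479--496.
\bibitem{Ne2} G. Nenciu, Adiabatic theory: stability of systems with increasing gaps, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 67 (1997), 411--424.
\bibitem{Th} L. Thomann, Growth of Sobolev norms for linear Schr\"odinger operators, arXiv:2006.02674.
\bibitem{Wa} W.-M. Wang, Logarithmic bounds on Sobolev norms for time dependent linear Schr\"odinger equations, \emph{Comm. Partial Differential Equations} 33 (2008), 2164--2179.
\bibitem{WX} Y. Wu, H. Xue, Growth of Sobolev norms for linear Schr\"odinger equations with Denjoy--Carleman potentials, arXiv:2611.22340.
\end{thebibliography}

\end{document}
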